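\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\HH}{\mathbb{H}}
\nc{\Y}{\mathcal{Y}}
\nc{\C}{\mathcal{C}}
\nc{\E}{\mathcal{E}}
\nc{\F}{\mathcal{F}}
\nc{\G}{\mathcal{G}}
\nc{\K}{\mathcal{K}}
\nc{\M}{\mathcal{M}}
\nc{\N}{\mathcal{N}}
\nc{\R}{\mathcal{R}}
\nc{\T}{\mathcal{T}}
\nc{\Z}{\mathcal{Z}}
\nc{\CH}{\mathcal{H}}
\nc{\CL}{\mathcal{L}}
\nc{\CO}{\mathcal{O}}
\nc{\CP}{\mathcal{P}}
\nc{\CS}{\mathcal{S}}
\nc{\Dmod}{\mathfrak{D}}
\nc{\Tang}{\mathbb{T}}
\nc{\Gm}{\mathbb{G}_m}
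\nc{\Gch}{{\check G}}
\nc{\gch}{\check{\mathfrak g}}
\nc{\QCoh}{\on{QCoh}}
\nc{\ICoh}{\on{IndCoh}}
\nc{\Coh}{\on{Coh}}
\nc{\Rep}{\on{Rep}}
\nc{\Sph}{\on{Sph}}
\nc{\Bun}{\on{Bun}}
\nc{\LS}{\on{LS}}
\nc{\Loc}{\on{Loc}}
\nc{\Sym}{\on{Sym}}
\nc{\sym}{\on{sym}}
\nc{\Sing}{\on{Sing}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\mathsf{End}}
\nc{\Fun}{\mathsf{Fun}}
\nc{\Maps}{\mathsf{Maps}}
\nc{\Alg}{\mathsf{Alg}}
\nc{\DGCat}{\mathsf{DGCat}}
\nc{\Vect}{\on{Vect}}
\nc{\Ran}{\mathsf{Ran}}
\nc{\Nilp}{{\on{Nilp}}}
\nc{\dR}{{\on{dR}}}
\nc{\nv}{\on{nv}}
\nc{\univ}{{\on{univ}}}
\nc{\const}{\on{const}}
\nc{\lmod}{\text{-}\mathsf{mod}}

\begin{document}

\title{The global Hecke category and its commutant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group and $\LS_\Gch$ the stack of de Rham local systems for the dual group on a smooth projective curve. We prove Beraldo's conjecture that the categorified ring of differential operators $\HH(\LS_\Gch)$ acts on $\Dmod(\Bun_G)$ by Hecke operators, compatibly with the Langlands functor. More precisely, we show that $\HH(\LS_\Gch)$ is the quotient of the derived spherical category, integrated over the curve, by the relations already present in the classical Satake category. We deduce that the endofunctors of $\Dmod(\Bun_G)$ commuting with the derived Hecke operators are the sheared $\Dmod$-modules on the stack of nilpotent Arthur parameters, and that the Hecke property determines the Langlands equivalence up to a shifted flat line bundle. The main tool is a universal property of $\HH(\Y)$, expressed on the loop stack of $\Y$.
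\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\ssec{Overview}

\sssec{}
Let $X$ be a smooth connected projective curve over an algebraically closed field $k$ of characteristic zero, and let $\on{Pic}$ be the stack of line bundles on $X$. A point $x\in X$ gives two operations on $\Dmod(\on{Pic})$. One can translate by $\CO(x)$, and one can multiply by the first Chern class of the universal bundle at $x$.

The Fourier--Laumon transform identifies $\Dmod(\on{Pic})$ with $\QCoh(\LS_{\Gm})$ and turns the translations into tensor products with line bundles. The Chern classes are of a different nature. As $x$ moves, they assemble into an action of $H_*(X)[-2]$, which is the shifted tangent complex $\Tang[-1]$ of $\LS_{\Gm}$. This suggests that they behave as vector fields, one categorical level up.

\sssec{}
In \cite{Be1}, Beraldo attached to a stack $\Y$ a monoidal DG category $\HH(\Y)$, the categorified ring of differential operators. It is obtained from $\QCoh(\Y)$ by adjoining the Atiyah class $\Tang_\Y[-1]\otimes(-)\to\on{id}$, much as differential operators are obtained from functions by adjoining vector fields.

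Beraldo conjectured that, for every connected reductive $G$ with dual group $\Gch$, the category $\HH(\LS_\Gch)$ acts on $\Dmod(\Bun_G)$ by Hecke operators, and that the Langlands functor respects this action. His computation of the center of $\HH(\Y)$ was meant to supply functors that commute with the Hecke operators. In this paper we prove the conjecture and then find all such functors.

\ssec{The main results}

\sssec{}
Write $\LS=\LS_\Gch$, and let $\Sph_G$ be the renormalized derived spherical category. There is a monoidal DG category $\Sph_{G,\Ran}$ whose modules are the DG categories acted on by $\Sph_G$ at all finite sets of moving points of $X$, compatibly with collisions and with insertion of the unit. The same construction applies to $\Rep(\Gch)$; see Sections \ref{sec:int} and \ref{ssec:input}. We have monoidal functors
\[
\Sph_{G,\Ran}\xleftarrow{\ \nv\ }\Rep(\Gch)_\Ran\xrightarrow{\ \Loc\ }\QCoh(\LS).
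\]
The first comes from classical geometric Satake. The second is a \emph{localization}, that is, it has a fully faithful right adjoint.

\begin{mainthm}\label{thm:A}
\begin{enumerate}
\item The functor $\Loc$ extends to a monoidal localization
\[
\Sph_{G,\Ran}\longrightarrow \HH(\LS),
\]
whose kernel is generated by $\nv(\ker\Loc)$. In particular,
\[
\QCoh(\LS)\underset{\Rep(\Gch)_\Ran}{\otimes}\Sph_{G,\Ran}\ \simeq\ \HH(\LS).
\]
\item The Hecke action of $\Sph_{G,\Ran}$ on $\Dmod(\Bun_G)$ factors uniquely through $\HH(\LS)$.
\item The Langlands functor $\mathbb L_G:\Dmod(\Bun_G)\to\ICoh_\Nilp(\LS)$ intertwines this action with the convolution action of $\HH(\LS)$.
\end{enumerate}
\end{mainthm}

Thus an $\HH(\LS)$-module is the same thing as a $\Sph_{G,\Ran}$-module on which $\Rep(\Gch)_\Ran$ acts through $\QCoh(\LS)$. By \cite{Be2}, every such category has a theory of singular support in the stack $\Sing(\LS)$ of geometric Arthur parameters. The proof of Theorem \ref{thm:A} does not use that $\mathbb L_G$ is an equivalence. The next two statements do.

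\sssec{}
The global nilpotent cone $\Nilp\subseteq\Sing(\LS)$ classifies a local system $\sigma$ together with a horizontal nilpotent section of $\gch_\sigma^*$. The group $\Gm$ rescales the section. We write $\Dmod(\Nilp)^\Rightarrow$ for the corresponding shear of $\Dmod(\Nilp)$, in which linear functions of the section have cohomological degree $2$.

\begin{mainthm}\label{thm:B}
There is a monoidal equivalence
\[
\End_{\Sph_{G,\Ran}}\big(\Dmod(\Bun_G)\big)\ \simeq\ \Dmod(\Nilp)^{\Rightarrow}.
\]
\end{mainthm}

The right-hand side is symmetric monoidal. So any two functors that commute with the derived Hecke operators commute with each other, which is a categorical form of multiplicity one.

\begin{cor}\label{cor:C}
The $\Sph_{G,\Ran}$-linear autoequivalences of $\Dmod(\Bun_G)$ are the invertible objects of $\Dmod(\LS)$. Hence every $\Sph_{G,\Ran}$-linear equivalence $\Dmod(\Bun_G)\simeq\ICoh_\Nilp(\LS)$ is the twist of $\mathbb L_G$ by a shifted line bundle with flat connection on $\LS$.
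\end{cor}

\ssec{Earlier work}

\sssec{}
The conjecture is stated in \cite{Be1}. An approach through factorizable derived Satake, which was not available at the time, is indicated in \cite[Section 1.4]{Be2}. F\ae rgeman and Raskin \cite{FR} proved one of its consequences by other means and recorded the conjecture itself as open.

Since then, factorizable derived Satake has been proved by Campbell and Raskin \cite{CR}, its compatibility with $\mathbb L_G$ in \cite{GLC2}, and the Langlands equivalence in the series ending with \cite{GLC5}. We use these results in the form recalled in Section \ref{ssec:input}. With the equivalence in hand, one can transport an action of $\HH(\LS)$ to $\Dmod(\Bun_G)$. This does not say whether the Hecke operators generate that action, or which relations they satisfy. Theorem \ref{thm:A}(1) answers both questions.

\sssec{}
The Betti analogue of Theorem \ref{thm:A}(1) is Beraldo's theorem \cite{Be3}. It belongs to topological chiral homology, where one can cut the surface into pieces, and this is not possible in the de Rham setting. The principle that infinitesimal Hecke modifications at moving points generate a connection is Rozenblyum's \cite{Ro}. The integrated spherical category plays a role in relative Langlands duality \cite{BSV}, and a local Atiyah class in the spherical category over one copy of the curve is used by Chen and Wang \cite{CW}.

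\sssec{}
Theorem \ref{thm:B} follows from Theorem \ref{thm:A} and a computation on the spectral side. For quasi-smooth schemes, that computation is contained in the Morita equivalence of Beraldo, Lin and Reeves \cite{BLR}, who also treat stacks. We do not claim it as new, but we include a direct proof of the form that we need.

\ssec{Conventions}

We follow \cite{GR}. DG categories are presentable, and functors are continuous, with the possible exception of right adjoints. ``Generated'' means generated under colimits and shifts. Apart from $\Bun_G$, stacks are quasi-compact, almost of finite type, and have affine diagonal. As in \cite{GLC2}, $\Dmod$-modules on $\Bun_G$ and on the affine Grassmannian are half-twisted.

For a quasi-smooth stack $\Y$ we have the embeddings $\Xi,\Upsilon:\QCoh(\Y)\to\ICoh(\Y)$ and their right adjoints $\Psi,\Phi$. The object $\CL=\Psi(\omega_\Y)$ is a shifted line bundle, $\Upsilon=\Xi(\CL\otimes-)$, and $\Phi=\CL^{-1}\otimes\Psi$. On any stack, $\Psi$ is an equivalence on objects bounded below. For an affine map $p$, we denote by $p^\times$ the right adjoint of $p_*$ on $\QCoh$.

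Given an associative algebra $a$ in a symmetric monoidal DG category and a map $v:V\to a$, we write
\[
\sym(v):\ \Sym V\longrightarrow\bigoplus_n V^{\otimes n}\longrightarrow a
\]
for symmetrization followed by multiplication.

\ssec{Contents of the paper}

Section \ref{sec:outline} outlines the argument. Section \ref{sec:univ} proves the universal property of $\HH(\Y)$ and a criterion for recognizing this category. Section \ref{sec:int} sets up integration over the Ran space. Theorem \ref{thm:A} is proved in Section \ref{sec:hecke}. Theorem \ref{thm:B} and Corollary \ref{cor:C} are proved in Section \ref{sec:comm}.

\section{Outline of the computation}\label{sec:outline}

\ssec{The size of the quotient}

Let $\CH$ be the quotient of $\Sph_{G,\Ran}$ by $\nv(\ker\Loc)$. At one point of $X$, the spherical category consists of modules over $\Sym(\gch[-2])$ in $\Rep(\Gch)$. Integration shows that $\CH$ consists of modules over an algebra in $\QCoh(\LS)$, whose fiber at $\sigma$ is additively $\Sym H^*_\dR(X,\gch_\sigma)$. This is the fiber of $\Sym(\Tang_{\LS}[-1])$, so $\CH$ has the same size as $\HH(\LS)$.

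\ssec{The monoidal structure}

It remains to construct a monoidal functor $\CH\to\HH(\LS)$. Both categories act on $\QCoh(\LS)$, but for a stack the action loses information. For instance, $\HH(B\Gch)$ is the category of Harish-Chandra bimodules, while $\End(\Rep\Gch)=\Rep(\Gch\times\Gch)$. On the endomorphism algebras of the units, the action is the map $U(\gch)\to\CO(\Gch)^\vee$.

In this example, $U(\gch)$ is recovered as the space of functionals supported at the identity. We show that the same holds for any quasi-smooth perfect stack $\Y$, with the loop stack in place of $\Gch/\Gch$. An action on $\QCoh(\Y)$ therefore lifts to $\HH(\Y)$ as soon as a support \emph{condition} holds, and this condition can be checked on fibers. As a result, we need to compute only one morphism in the spherical category, over one copy of $X$.

The use of an action to produce the functor is in the spirit of the Gaitsgory--Lurie approach to derived Satake explained in \cite{CR}.

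\section{A universal property of $\HH(\Y)$}\label{sec:univ}

In this section $\Y$ is a quasi-smooth perfect stack, $Q=\QCoh(\Y)$ and $\HH=\HH(\Y)$. The projection $\pi:L\Y\to\Y$ from the loop stack is affine, and the inclusion of constant loops $\iota:\Y\to L\Y$ is a closed embedding.

\ssec{Monoidal categories under $Q$}

\sssec{}
Let $W=\Y\times_{\Y_\dR}\Y$ be the infinitesimal groupoid and $f:\Y\to W$ its unit. We recall the following from \cite{Be1}. The category $\HH$ is the subcategory of $\ICoh(W)$ generated by the image of the monoidal functor $u=f_*\Upsilon$, and it is rigid. The monad $f^!f_*$ preserves $\Upsilon(Q)$, and the right adjoint $u^R=\Phi f^!$ is continuous and conservative. Finally, $\HH$ acts on $\ICoh(\Y)$ by convolution and preserves $\Upsilon(Q)\simeq Q$.

\sssec{}
A \emph{$Q$-ring} is a monoidal DG category $\M$ with a monoidal functor $u:Q\to\M$. We call it \emph{monadic} if $u^R$ is continuous and conservative. We set $a_\M=u^R(1)$. This is an algebra in $Q$, functorial in $\M$: the inner endomorphisms of the unit for the left action of $Q$.

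The category $\E=\End(Q)$ is a $Q$-ring. By an \emph{action of $\M$ on $Q$} we mean a morphism of $Q$-rings $\M\to\E$.

\sssec{}\label{sssec:atiyah}
Let $\G$ be a formal groupoid over $\Y$ whose unit $e$ has perfect normal complex $\mathfrak a$. The dualizing sheaf of the first infinitesimal neighbourhood of $e$ is an extension of $e_*\Upsilon(\mathfrak a)$ by $e_*\omega_\Y$. Its boundary map
\[
\xi_\G:\ e_*\Upsilon(\mathfrak a[-1])\longrightarrow e_*\omega_\Y
\]
is functorial in $\G$ and compatible with base change. The algebra $e^!e_*\omega_\Y$ is the universal envelope of the Lie algebra $\Upsilon(\mathfrak a[-1])$, and $\xi_\G$ is adjoint to the inclusion of the generators \cite[Volume II, Chapters 7--9]{GR}. By the PBW theorem, the symmetrization of this inclusion is an isomorphism.

For $\G=W$ we obtain a map
\[
v_\HH:\Tang_\Y[-1]\longrightarrow a_\HH
\]
with $\sym(v_\HH)$ invertible. It acts on $Q$ by the Atiyah class. For general $\G$, the map $\G\to W$ shows that $\xi_\G$ acts by the Atiyah class composed with the anchor $\mathfrak a\to\Tang_\Y$.

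\ssec{The central algebra}

\sssec{}
Let $\mathbf B$ be the monoidal $\infty$-category of $(Q,Q)$-bimodule categories, so that $Q$-rings are the algebras in $\mathbf B$. The endomorphisms of the unit of $\mathbf B$ form the $E_2$-monoidal category
\[
\Z=\Fun_{Q\otimes Q}(Q,Q)\simeq\QCoh(L\Y),
\]
see \cite{BFN}. Its product is convolution of loops, its unit is $\iota_*\CO$, and evaluation on $\CO_\Y$ is $\pi_*$.

Passing from an algebra to its pointed category of modules is a monoidal functor, whose right adjoint takes endomorphisms of the marked object \cite[Section 4.8.5]{HA}. We apply this at two categorical levels and obtain adjunctions
\[
\Alg_{E_2}(\Z)\rightleftarrows\Alg(\Z\text{-}\mathbf{mod})\rightleftarrows\Alg(\mathbf B).
\]
The composite left adjoint is $A\mapsto A\lmod(Q)$. The composite right adjoint $\M\mapsto A_\M$ is given by
\begin{equation}\label{eq:central}
\Hom_\Z(N,A_\M)\simeq\Hom_{\Fun_{Q\otimes Q}(Q,\M)}(u\circ N,u).
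\end{equation}
This is the DG version of the familiar correspondence between dominant tensor functors and commutative algebras in the Drinfeld center.

If $\M$ is monadic, then $u^R$ is bilinear because $Q$ is rigid. So $A_\M=u^Ru$, and the counit $A_\M\lmod(Q)\to\M$ is an equivalence. In that case, for every $Q$-ring $\M'$,
\begin{equation}\label{eq:maps}
\Maps_{Q\text{-rings}}(\M,\M')\simeq\Maps_{\Alg_{E_2}(\Z)}(A_\M,A_{\M'}).
\end{equation}

\sssec{}
We record two consequences of \eqref{eq:central}. The diagonal of $\Y$ is affine, so $\Fun_{Q\otimes Q}(Q,\M)$ is the category of $\Delta_*\CO$-modules in $\M$. For $V\in Q$, the object $u\circ\pi^*V$ is the free module on $u(V)$. Hence
\[
\pi_*A_\M\simeq a_\M,
\]
naturally in $\M$. Next, $\Fun_{Q\otimes Q}(Q,\E)\simeq\End_Q(Q)\simeq Q$, and this equivalence sends $u\circ N$ to $\pi_*N$. Hence
\[
A_\E\simeq\pi^\times\CO_\Y,
\]
and the unit $\iota_*\CO\to A_\E$ is adjoint to the identity of $\CO_\Y$.

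\ssec{Support on constant loops}

\sssec{}
Let $\Z_e\subseteq\Z$ consist of the objects that vanish away from $\iota(\Y)$. It contains the unit and is closed under convolution. So the right adjoint $\Gamma_e:\Z\to\Z_e$ of the inclusion is lax $E_2$-monoidal, and it is also a right adjoint on $E_2$-algebras. We call a $Q$-ring $\M$ \emph{infinitesimal} if it is monadic and $A_\M\in\Z_e$.

\sssec{}\label{sssec:cons}
The functor $\iota^\times$ is conservative on the objects of $\Z_e$ that are bounded below. Indeed, let $H^m(N)$ be the lowest nonzero cohomology of such an object. It is a union of coherent sheaves killed by powers of the ideal of $\iota(\Y)$. Its subsheaf killed by that ideal is therefore nonzero, and this subsheaf is $H^m(\iota^\times N)$.

\begin{thm}\label{thm:univ}
The $Q$-ring $\HH$ is infinitesimal, and its action on $Q$ induces an isomorphism $A_\HH\simeq\Gamma_eA_\E$. Consequently, for every infinitesimal $Q$-ring $\M$,
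\[
\Maps_{Q\text{-}\mathrm{rings}}(\M,\HH)\simeq\{\text{actions of $\M$ on $Q$}\}.
\]
\end{thm}

\begin{proof}
The fiber product $\Y\times_W\Y$ is the formal completion of $L\Y$ along $\iota$. Pullback followed by pushforward along a formal completion is local cohomology, which we again denote by $\Gamma_e$. Let $p_1,p_2:L\Y\to\Y$ be the two projections. Base change gives
\[
f^!f_*\Upsilon(P)\simeq (p_2)_*\big(p_1^*P\otimes\Gamma_e\,\omega_{L\Y}\big),\qquad P\in Q.
\]
This isomorphism is $Q\otimes Q$-linear, since all the maps involved lie over $\Y\times\Y$. Applying $\Phi$, we find
\begin{equation}\label{eq:AH}
A_\HH\simeq\Psi(\Gamma_e\,\omega_{L\Y})\otimes\pi^*\CL^{-1}.
\end{equation}
So $A_\HH$ lies in $\Z_e$ and is bounded below. On objects bounded below, $\Psi$ identifies $\iota^!$ with $\iota^\times$. Therefore $\iota^\times A_\HH\simeq\Psi(\omega_\Y)\otimes\CL^{-1}\simeq\CO_\Y$.

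The object $\Gamma_eA_\E$ is also bounded below, because $\pi^\times$ and $\Gamma_e$ are left t-exact. It satisfies $\iota^\times\Gamma_eA_\E\simeq\iota^\times\pi^\times\CO\simeq\CO_\Y$. The map $A_\HH\to\Gamma_eA_\E$ preserves units. So applying $\iota^\times$ gives an endomorphism of $\CO_\Y$ with a section, which must be an isomorphism. By Section \ref{sssec:cons}, $A_\HH\to\Gamma_eA_\E$ is an isomorphism.

The last assertion now follows from \eqref{eq:maps}.
\end{proof}

\ssec{A recognition criterion}

\sssec{}
Let $\sigma:\on{Spec}K\to\Y$ be a geometric point, and let $\Omega=\on{Spec}R$ be the fiber of $\pi$ over it. Let $\mathfrak m\subset H^0(R)$ be the ideal of the identity, and set $R^\vee=\Hom_K(R,K)$.

For any $Q$-ring $\M$, the complex $\sigma^*a_\M=\sigma^*\pi_*A_\M$ is an $R$-module. An action of $\M$ on $Q$ gives a map $A_\M\to\pi^\times\CO$, that is, a trace $a_\M\to\CO_\Y$. Its fiber at $\sigma$ is adjoint to an $R$-linear map
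\[
\rho_\M:\sigma^*a_\M\longrightarrow R^\vee.
\]
By construction, $\rho_\M$ is the composition of $\sigma^*a_\M\to\sigma^*a_\E$ with $\rho_\E$.

\begin{lem}\label{lem:fiber}
The map $H^*(\rho_\HH)$ is injective, and its image is the $\mathfrak m$-power torsion in $H^*(R^\vee)$.
\end{lem}

\begin{proof}
Formula \eqref{eq:AH} is compatible with extension of scalars, so we may assume $K=k$. Since $f^!f_*\omega_\Y$ lies in $\Upsilon(Q)$, we have $\Upsilon(a_\HH)\simeq\pi_*\Gamma_e\,\omega_{L\Y}$ as modules over $\pi_*\CO_{L\Y}$. Applying $\sigma^!$ and base change gives an isomorphism of $R$-modules
\[
\sigma^*a_\HH\simeq\Psi(\Gamma_{\mathfrak m}\,\omega_\Omega).
\]
This module is bounded below and supported at $\mathfrak m$, and $\Hom_R(K,-)$ takes it to $K$. The same is true of $\Gamma_{\mathfrak m}R^\vee$. The unit $K\to\sigma^*a_\HH$ is $R$-linear and has trace $1$, so $\Hom_R(K,\rho_\HH)$ is an isomorphism. The argument of Section \ref{sssec:cons} now shows that $\rho_\HH$ identifies $\sigma^*a_\HH$ with $\Gamma_{\mathfrak m}R^\vee$.

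It remains to see that the cohomology modules of $R^\vee$ have no higher local cohomology at $\mathfrak m$. Each of them is $\Hom(M,I)$, where $M$ is a finitely generated module over the noetherian ring $H^0(R)$ and $I=H^0(R)^\vee$ is injective. If $F_\bullet\to M$ is a resolution by finitely generated free modules, then $\Hom(F_\bullet,I)$ is an injective resolution of $\Hom(M,I)$. Its $\mathfrak m$-power torsion is $\Hom(F_\bullet,I')$, where $I'$ is the $\mathfrak m$-power torsion of $I$. This complex has no higher cohomology, since $I'$ is injective.
\end{proof}

\begin{prop}\label{prop:crit}
Let $\M$ be a monadic $Q$-ring with an action on $Q$. Suppose given $V\in Q$ and maps $v:V\to a_\M$ and $v':V\to a_\HH$ such that:
\begin{enumerate}
\item[(a)] $\sym(v)$ and $\sym(v')$ are isomorphisms;
\item[(b)] the two resulting maps $V\to a_\E$ are homotopic.
\end{enumerate}
Then there is an equivalence of $Q$-rings $\M\simeq\HH$ compatible with the actions on $Q$.
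\end{prop}

\begin{proof}
Set $\theta=\sym(v')\circ\sym(v)^{-1}:a_\M\to a_\HH$. This is an isomorphism in $Q$. The maps from $a_\M$ and $a_\HH$ to $a_\E$ are algebra maps, so by (b) they are intertwined by $\theta$. At every geometric point we therefore have
\begin{equation}\label{eq:theta}
H^*(\rho_\M)=H^*(\rho_\HH)\circ H^*(\sigma^*\theta).
\end{equation}
By Lemma \ref{lem:fiber}, the $H^0(R)$-linear map $H^*(\rho_\M)$ is injective with $\mathfrak m$-power torsion image. So the restriction of $A_\M$ to each geometric fiber of $\pi$ vanishes away from the identity. Since $\Y$ is bounded and noetherian, pullback to geometric points is conservative. Thus $A_\M\in\Z_e$, and $\M$ is infinitesimal.

Theorem \ref{thm:univ} now gives a morphism $\M\to\HH$ over $\E$. Let $\phi:a_\M\to a_\HH$ be the induced map. Then $\rho_\M\simeq\rho_\HH\circ\sigma^*\phi$. Comparing with \eqref{eq:theta} and using the injectivity of $H^*(\rho_\HH)$, we get $H^*(\sigma^*\phi)=H^*(\sigma^*\theta)$ for all $\sigma$. So $\phi$ is an isomorphism. As both $Q$-rings are monadic, $\M\to\HH$ is an equivalence.
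\end{proof}

\section{Integration over the Ran space}\label{sec:int}

This section is a version of the unital Ran space formalism of \cite{GLC2}. We do not impose conditions on the diagonals at the outset, so that the statements can be checked on free objects. For a map of finite sets $\alpha:I\to J$, we write $\Delta_\alpha:X^J\to X^I$ for the induced map. The empty set is allowed.

\ssec{Categories}

\sssec{}
The assignment $I\mapsto\Dmod(X^I)$, with the functors $\Delta_\alpha^!$, is a commutative algebra in the $\infty$-category of functors from finite sets to $\DGCat$. A \emph{family} $\C=(\C_I)$ is a module over this algebra. Every unital factorization category gives a family. A DG category $\N$ gives the constant family $\const(\N)_I=\N\otimes\Dmod(X^I)$, and the functor $\const$ is symmetric monoidal.

\begin{lem}\label{lem:intcat}
The functor $\const$ has a symmetric monoidal left adjoint $\C\mapsto\C_\Ran$, and $\const(\N)_\Ran\simeq\N$.
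\end{lem}

\begin{proof}
Evaluation at $I$ has a left adjoint $F_I$, given by
\[
F_I(\N)_J=\bigoplus_{\alpha:I\to J}\N\otimes\Dmod(X^J).
\]
By the bar construction, every family is a colimit of such free families. A morphism $F_I(\N)\to\const(\N')$ is a functor $\N\to\N'\otimes\Dmod(X^I)$. By Verdier duality, this is the same as a functor $\N\otimes\Dmod(X^I)\to\N'$. So the left adjoint exists, and $F_I(\N)_\Ran\simeq\N\otimes\Dmod(X^I)$. Note that $F_\varnothing=\const$.

We have $F_I(\N)\otimes F_{I'}(\N')\simeq F_{I\sqcup I'}(\N\otimes\N')$. On free families, the oplax monoidal structure of the left adjoint is thus the K\"unneth equivalence for $X^I\times X^{I'}$. By passing to colimits, it is an equivalence on all families.
\end{proof}

\sssec{}
The category $\C_\Ran$ has the universal property of the \emph{independent} Ran category of \cite{GLC2}. It is generated by the images of the $\C_I$. If $\C$ is a family of monoidal categories, then $\C_\Ran$ is monoidal. An action of $\C_\Ran$ on $\N$ is then the same as an action of $\C$ on $\const(\N)$.

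\ssec{Objects}

\sssec{}\label{sssec:lax}
Let $Q$ be a symmetric monoidal DG category. Let $\F$ be the category of lax sections of $\const(Q)$. An object $M$ of $\F$ consists of objects $M_I\in Q\otimes\Dmod(X^I)$ and maps $\Delta_\alpha^!M_I\to M_J$, coherently functorial in $\alpha$. Colimits and tensor products are computed termwise. There is a symmetric monoidal functor $\const:Q\to\F$, with $\const(P)_I=P\otimes\omega_{X^I}$.

Evaluation at $I$ has a left adjoint $F_I$, with $F_I(N)_J=\bigoplus_{\alpha:I\to J}\Delta_\alpha^!N$, and these free objects generate $\F$. Since $X$ is proper, $\const$ has a left adjoint $\int$, with
\[
\textstyle\int F_I(N)\simeq\Gamma_\dR(X^I,N).
\]
As in Lemma \ref{lem:intcat}, the K\"unneth formula on free objects shows that $\int$ is symmetric monoidal.

\begin{lem}\label{lem:disj}
Let $M\to M'$ be a morphism in $\F$. Suppose that, for every $I$, it is an isomorphism over the locus of distinct points in $X^I$. Then $\int M\to\int M'$ is an isomorphism.
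\end{lem}

\begin{proof}
Call an object \emph{negligible} if it vanishes on all the loci of distinct points. We must show that $\int$ kills negligible objects. Call an object \emph{strict} if its structure maps are isomorphisms for all surjections. A strict negligible object is zero, since its $!$-restriction to each stratum of each $X^I$ is zero.

For a surjection $\alpha:I\to J$ and $N\in Q\otimes\Dmod(X^J)$, let $C_{\alpha,N}$ be the cone of the natural map $F_J(N)\to F_I(\Delta_{\alpha*}N)$. By adjunction, the strict objects are exactly those right orthogonal to all the $C_{\alpha,N}$. Constant objects are strict, so $\int C_{\alpha,N}=0$.

Each $C_{\alpha,N}$ is negligible. To see this, take $\beta:I\to J'$ and restrict $\Delta_\beta^!\Delta_{\alpha*}N$ to distinct points of $X^{J'}$. The result is zero unless $\beta=\gamma\alpha$ for some $\gamma:J\to J'$. In that case $\gamma$ is unique and the result is $\Delta_\gamma^!N$.

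Now let $M$ be negligible. There is a fiber sequence $M_1\to M\to M_2$, where $M_1$ lies in the subcategory generated by the $C_{\alpha,N}$ and $M_2$ is strict. Then $M_2$ is also negligible, hence zero. So $\int M\simeq\int M_1=0$.
\end{proof}

\begin{lem}\label{lem:intmod}
Let $B$ be an associative algebra in $\F$, and let $B\lmod$ be the family of right $B_I$-modules in $Q\otimes\Dmod(X^I)$. There is a $Q$-linear equivalence
\[
(B\lmod)_\Ran\simeq\big(\textstyle\int B\big)\lmod(Q)
\]
that sends the image of $B_\varnothing$ to the free module $\int B$.
\end{lem}

\begin{proof}
Let $\N$ be a $Q$-module and $n\in\N$. The constructions of Section \ref{sssec:lax} apply to lax sections of $\const(\N)$, which form a module over $\F$. Checking on free objects, we get $\int(M\otimes\const n)\simeq(\int M)\otimes n$ for $M\in\F$. By adjunction, the algebra of inner endomorphisms of $\const n$ in $\F$ is $\const(\underline{\on{End}}_Q(n))$.

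A $Q$-linear functor $(B\lmod)_\Ran\to\N$ is a $\const(Q)$-linear morphism of families $B\lmod\to\const(\N)$. By \cite[Theorem 4.8.4.1]{HA}, this is a compatible system of left $B_I$-modules $n_I$ whose transition maps $\Delta_\alpha^!n_I\to n_J$ are all isomorphisms. Since $\varnothing$ is initial, such a system is an object $n\in\N$ with a $B$-module structure on $\const n$. By the first paragraph, this structure is an algebra map $\int B\to\underline{\on{End}}_Q(n)$. So the two sides corepresent the same functor.
\end{proof}

\section{The global Hecke category}\label{sec:hecke}

In this section $\Y=\LS$. It is a quasi-smooth perfect stack \cite[Section 10]{AG}, and we keep the notation $Q$, $\HH$, $\E$ of Section \ref{sec:univ}. Serre duality on $X$ and an invariant form on $\gch$ trivialize $\det\Tang_{\LS}$. So $\Xi$ and $\Upsilon$ differ by a shift, and we need not distinguish them.

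\ssec{What we use about the spherical category}\label{ssec:input}

Let $\R$ and $\CS$ be the families given by the unital factorization categories $\Rep(\Gch)$ and $\Sph_G$. Thus $\R_\Ran=\Rep(\Gch)_\Ran$ and $\CS_\Ran=\Sph_{G,\Ran}$. We use the following known results.

\sssec{Derived Satake}\label{S1}
(See \cite{CR} and \cite[Section 1]{GLC2}.) There is a monoidal unital factorization functor $\nv:\R\to\CS$. For each $I$, it has a continuous, conservative and $\R_I$-linear right adjoint. The monoidal factorization category $\CS$ is equivalent to the category of ind-coherent sheaves on the local spectral Hecke groupoid, and $\nv$ corresponds to pushforward along the unit. Over one copy of $X_\dR$, this groupoid has fibers $(\on{pt}\times_{\gch}\on{pt})/\Gch$, and the normal complex of its unit is $\gch[-1]$.

\sssec{Localization}\label{S2}
(See \cite[Section 4]{Ga1} and \cite{GLC2}.) The universal local system gives a symmetric monoidal morphism $\Loc:\R\to\const(Q)$. The induced functor $\Loc:\R_\Ran\to Q$ has a fully faithful right adjoint.

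\sssec{The spectral action}\label{S3}
(See \cite[Sections 17--18]{GLC2}.) The family $\CS$ acts on $\const(\ICoh(\LS))$, and $\R$ acts through $\Loc$. The action is convolution along the global spectral Hecke groupoid, which classifies pairs of local systems identified away from the given points. This groupoid is a base change of the local one, and kernels are pulled back from the latter.

\sssec{The automorphic action}\label{S4}
The family $\CS$ acts on $\const(\Dmod(\Bun_G))$ by Hecke operators. The resulting action of $\R_\Ran$ factors through $Q$; this is the vanishing theorem \cite[Theorem 4.5.2]{Ga1}. The Langlands functor $\mathbb L_G$ is $\CS_\Ran$-linear \cite[Section 18]{GLC2}, and it is an equivalence \cite{GLC5}.

\ssec{The quotient and its monad}

\sssec{}\label{sssec:quot}
Let $\mathcal J=\ker(\Loc)\subseteq\R_\Ran$, so that $Q=\R_\Ran/\mathcal J$. Let $\mathcal J'\subseteq\CS_\Ran$ be the subcategory generated by $\nv(\mathcal J)$. By Section \ref{S1}, $\CS_\Ran$ is generated by $\nv(\R_\Ran)$. As $\mathcal J$ is an ideal, it follows that $\mathcal J'$ is a two-sided ideal. Therefore
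\[
\CH:=\CS_\Ran/\mathcal J'\simeq Q\underset{\R_\Ran}{\otimes}\CS_\Ran
\]
is a monoidal localization of $\CS_\Ran$, and $\nv$ makes it a $Q$-ring. Its modules form the full subcategory of $\CS_\Ran$-modules on which $\mathcal J$ acts by zero.

In particular, $\CH$ acts on $\ICoh(\LS)$ by Section \ref{S3}. It preserves the subcategory $Q$, because it is generated by the image of $Q$. This gives an action $\CH\to\E$.

\sssec{}
Let $\gch_\univ\in Q\otimes\Dmod(X)$ be the adjoint local system, normalized to have $!$-fiber $\gch_{\sigma,x}$ at $(\sigma,x)$. Then $\Tang_{\LS}\simeq\Gamma_\dR(X,\gch_\univ)[-1]$. We set
\[
V=\Gamma_\dR(X,\gch_\univ)[-2].
\]
Applied to the local Hecke groupoid over $X_\dR$, Section \ref{sssec:atiyah} gives a morphism $\xi:\nv(\gch[-2])\to1$ in $\CS_{\{1\}}$. Map it to $\CH\otimes\Dmod(X)$ and use the adjunction between $\Gamma_\dR(X,-)$ and $-\otimes\omega_X$. We get a morphism $u(V)\to1$ in $\CH$, that is, a map
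\[
v:V\longrightarrow a_\CH.
\]

\begin{prop}\label{prop:PBW}
The $Q$-ring $\CH$ is monadic, and $\sym(v)$ is an isomorphism.
\end{prop}

\begin{proof}
Let $A_I=\nv^R(1)\in\R_I$. By Section \ref{S1} and the Barr--Beck theorem, $\CS_I\simeq A_I\lmod(\R_I)$ as a left $\R_I$-module. Taking endomorphisms of the marked object is functorial in a pointed module category \cite[Section 4.8.5]{HA}. So the algebras $B_I=\Loc(A_I)$ form an algebra $B$ in $\F$, and $\const(Q)\otimes_\R\CS\simeq B\lmod$ as families. By Lemmas \ref{lem:intcat} and \ref{lem:intmod},
\[
\CH\simeq\big(\const(Q)\otimes_\R\CS\big)_\Ran\simeq\big(\textstyle\int B\big)\lmod(Q).
\]
Hence $\CH$ is monadic and $a_\CH\simeq\int B$.

The morphism $\xi$ gives a map $\gch_\univ[-2]\to B_{\{1\}}$, whose symmetrization is an isomorphism by Section \ref{sssec:atiyah}. Consider the adjoint map
\[
\widetilde v:F_{\{1\}}(\gch_\univ[-2])\longrightarrow B
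\]
in $\F$. We have $\int\widetilde v=v$. Since $\int$ is symmetric monoidal, also $\int\sym(\widetilde v)=\sym(v)$.

The source of $\widetilde v_I$ is $\bigoplus_{i\in I}\on{pr}_i^!\gch_\univ[-2]$. Over the locus of distinct points, factorization identifies the algebra $B_I$ with $\bigotimes_{i\in I}\on{pr}_i^!B_{\{1\}}$, and $\widetilde v_I$ sends the $i$-th summand to the $i$-th factor. On this locus, $\sym(\widetilde v)_I$ is therefore a tensor product of isomorphisms. We conclude by Lemma \ref{lem:disj}.
\end{proof}

\ssec{The Atiyah class}

\begin{prop}\label{prop:anchor}
There is an isomorphism $\kappa:V\to\Tang_{\LS}[-1]$ such that $v$ and $v_\HH\circ\kappa$ induce homotopic maps $V\to a_\E$.
\end{prop}

\begin{proof}
Let $\G$ be the global spectral Hecke groupoid over $X_\dR$. It is a formal groupoid over $\LS\times X_\dR$, relative to $X_\dR$, with normal complex $\mathfrak a\simeq\gch_\univ[-1]$. The pullback of $\xi$ to $\G$ is $\xi_\G$. By Sections \ref{S3} and \ref{sssec:atiyah}, $\xi$ acts on $Q\otimes\Dmod(X)$ as the Atiyah class composed with the anchor
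\[
\mathfrak a\longrightarrow\Tang_{\LS}\otimes\omega_X.
\]
Let $\kappa:V=\Gamma_\dR(X,\mathfrak a)[-1]\to\Tang_{\LS}[-1]$ be adjoint to the shifted anchor. By the definition of $v$, its image in $a_\E$ is the Atiyah class composed with $\kappa$. This is also the image of $v_\HH\circ\kappa$.

It remains to show that $\kappa$ is invertible. The groupoid $\G$ is the \v Cech groupoid of restriction from $X$ to $X\setminus x$. So its anchor is the fiber of the restriction map on tangent complexes,
\[
\Gamma_\dR(X,\gch_\univ)[-1]\longrightarrow\Gamma_\dR(X\setminus x,\gch_\univ)[-1],
\]
taken in the family over $x\in X_\dR$. With $x$ the second coordinate on $X\times X$, the anchor is thus the map
\[
(\on{pr}_2)_*\Delta_*\Delta^!\on{pr}_1^!\gch_\univ[-1]\longrightarrow(\on{pr}_2)_*\on{pr}_1^!\gch_\univ[-1]
\]
induced by the counit of $(\Delta_*,\Delta^!)$. This map is the unit of the adjunction between $\Gamma_\dR(X,-)$ and $-\otimes\omega_X$, evaluated on $\gch_\univ[-1]$. Its adjoint is an isomorphism.
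\end{proof}

\ssec{Proof of Theorem \ref{thm:A}}

\sssec{}
By Propositions \ref{prop:PBW} and \ref{prop:anchor}, we may apply Proposition \ref{prop:crit} to $\M=\CH$, with $v'=v_\HH\circ\kappa$. We obtain an equivalence of $Q$-rings
\[
\CH\simeq\HH(\LS)
\]
compatible with the actions on $Q$. By Theorem \ref{thm:univ}, there is only one such equivalence. In view of Section \ref{sssec:quot}, this proves (1).

By the vanishing theorem, $\mathcal J$ acts by zero on $\Dmod(\Bun_G)$. This proves (2).

\sssec{}
The functor $\mathbb L_G$ is $\CS_\Ran$-linear, hence $\CH$-linear. To prove (3), we must compare two actions of $\HH$ on $\ICoh(\LS)$: the one from Section \ref{S3} and the one by convolution. Both preserve $Q$, and their restrictions to $Q$ have just been identified.

Consider either action. As $\HH$ is rigid, its compact objects preserve $\Coh(\LS)$, and the right adjoint $\Phi:\ICoh(\LS)\to Q$ is $\HH$-linear. But $\Phi$ is fully faithful on $\Coh(\LS)$. So the action is the ind-extension of the action of the compact objects of $\HH$ on the full subcategory $\Phi(\Coh(\LS))\subseteq Q$. The two actions therefore agree. \qed

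\section{The commutant of the Hecke operators}\label{sec:comm}

\ssec{The spectral statement}

\sssec{}
Let $U$ be the quotient of a smooth quasi-projective scheme by an affine algebraic group $H$. Let $E$ be a vector bundle on $U$ with a section $s$, and let $\Y$ be the derived zero locus of $s$. Then $\Sing(\Y)$ is a closed conical subset of the total space $Z$ of $E^\vee$.

The stack $\LS$ has this form \cite[Section 10]{AG}. One takes for $U$ the stack of bundles, in a suitable quasi-compact open substack of $\Bun_\Gch$, equipped with a connection that has a pole of large bounded order at a fixed point. The section $s$ is the polar part.

\begin{thm}[cf.\ \cite{BLR}]\label{thm:spec}
For every closed conical $N\subseteq\Sing(\Y)$, there is a monoidal equivalence
\[
\End_{\HH(\Y)}\big(\ICoh_N(\Y)\big)\simeq\Dmod(N)^\Rightarrow.
\]
\end{thm}

We will reduce this to Beraldo's equivalence $\End_{\HH(Z)}(\QCoh(Z))\simeq\Dmod(Z)$ for the smooth stack $Z$; see \cite{Be2}.

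\ssec{$\HH$ as an invariant of a category}

\sssec{}
For a $\Rep(H)$-module $\N$, set
\[
\widetilde\N=\HH(BH)\underset{\Rep(H)}{\otimes}\N,\qquad \mathbf E(\N)=\End_{\HH(BH)}(\widetilde\N).
\]
There is a monoidal functor $\End_{\Rep(H)}(\N)\to\mathbf E(\N)$. The category $\mathbf E(\N)$ acts on $\N\simeq\Rep(H)\otimes_{\HH(BH)}\widetilde\N$, compatibly with this functor. If $\N$ is a $\QCoh(U)$-module, we let $\HH[\N]\subseteq\mathbf E(\N)$ be the monoidal subcategory generated by the image of $\QCoh(U)$.

\begin{lem}\label{lem:invariant}
Let $S$ be a quasi-smooth stack affine over $U$. Then $\HH[\ICoh(S)]\simeq\HH(S)$ as monoidal categories acting on $\ICoh(S)$.
\end{lem}

\begin{proof}
Taking invariants is a symmetric monoidal equivalence from categories with a weak $H$-action to $\Rep(H)$-modules \cite{Ga2}. Write $S=S_0/H$, with $S_0$ a separated scheme. The K\"unneth formula for $S_0$ then gives
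\[
\ICoh(P)\otimes_{\Rep(H)}\ICoh(S)\simeq\ICoh(P\times_{BH}S)
\]
for any prestack $P$ locally almost of finite type over $BH$. Serre duality for $S_0$ shows that $\N=\ICoh(S)$ is self-dual over $\Rep(H)$. Hence $\widetilde\N\simeq\ICoh(BH\times_{(BH)_\dR}S)$, and
\[
\mathbf E(\N)\simeq\Fun_{\Rep(H)}(\N,\widetilde\N)\simeq\ICoh(S\times_{(BH)_\dR}S).
\]
From right to left, this equivalence is the convolution action on $\widetilde\N$. So it is monoidal and compatible with the actions on $\N$.

The diagonal $S\to S\times_{BH}S$ is a closed embedding. Therefore $S\times_{S_\dR}S$ is the formal completion of the groupoid $S\times_{(BH)_\dR}S$ along a closed subgroupoid, and pushforward is monoidal and fully faithful. It identifies $\HH(S)$ with the subcategory generated by the image of $\QCoh(S)$. Finally, $\QCoh(S)$ is generated by the image of $\QCoh(U)$, because $S\to U$ is affine.
\end{proof}

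\sssec{}
Shearing \cite[Appendix A]{AG} is a symmetric monoidal autoequivalence of the $\infty$-category of DG categories with a weak $\Gm$-action. It fixes the categories with trivial action, and it preserves fully faithful functors and functors whose image generates. Set
\[
\K=\QCoh(Z)^\Rightarrow=\Sym(E[-2])\lmod(\QCoh(U)),
\]
and let $\K_N\subseteq\K$ be the ideal of objects supported on $N$.

The equivalence of Lemma \ref{lem:invariant} for $S=Z$ is $\Gm$-equivariant by construction, so $\HH[\K]\simeq\HH(Z)^\Rightarrow$. Beraldo's equivalence is induced by pullback along $Z\to Z_\dR$, so it too is equivariant. Under it, the projector of $\QCoh(Z)$ onto objects supported on $N$ is the idempotent that cuts out $\Dmod(N)\subseteq\Dmod(Z)$. After shearing, we obtain
\begin{equation}\label{eq:smooth}
\End_{\HH[\K]}(\K_N)\simeq\Dmod(N)^\Rightarrow.
\end{equation}

\ssec{A Morita argument}

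\begin{lem}\label{lem:morita}
Let $\M$ be a monoidal DG category generated by left and right dualizable objects, with a decomposition $1=e_0\oplus e_1$. Let $\CP$ be an $\M$-module that is generated, as a module, by $e_0\CP$. Then restriction $\End_\M(\CP)\to\End_{e_0\M e_0}(e_0\CP)$ is an equivalence.
\end{lem}

\begin{proof}
It suffices to show that the $\M$-linear functor
\[
\mu:\M e_0\underset{e_0\M e_0}{\otimes}e_0\CP\longrightarrow\CP
\]
is an equivalence. Its image generates, and it is an equivalence on $e_0$-components. Let $m\in\M e_0$ be dualizable, and let $m^\vee\in e_0\M$ be the dual that gives the right adjoint to the action of $m$. For $p\in e_0\CP$ and any $y$ in the source of $\mu$,
\[
\Hom(m\otimes p,\,y)\simeq\Hom(e_0\otimes p,\,m^\vee y)\simeq\Hom(p,\,m^\vee\mu(y))\simeq\Hom(mp,\,\mu(y)).
\]
The objects $m\otimes p$ generate the source. So $\mu$ is fully faithful, hence an equivalence.
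\end{proof}

\sssec{}
Let $U'=U\sqcup U$, mapping to the total space of $E$ by the sections $0$ and $s$. Consider the convolution category
\[
\T=\ICoh(U'\times_EU')=\bigoplus_{i,j\in\{0,1\}}\T_{ij}.
\]
It is rigid, because $U'\to E$ is a proper map of smooth stacks \cite[Section 3]{BCHN}. It is an algebra over $\QCoh(U)$, because everything lies over $U$. Each $\T_{ii}$ is generated by the image of $\QCoh(U)$, since the unit of the corresponding groupoid is a nil-isomorphism.

We have $\T_{10}=\ICoh(\Y)$, and Koszul duality gives a monoidal equivalence $\T_{00}\simeq\K$. The right action of $\K$ on $\ICoh(\Y)$ is the one that defines singular support \cite[Sections 5 and 9.2]{AG}. In particular, $\ICoh_N(\Y)\simeq\ICoh(\Y)\otimes_\K\K_N$. Moreover, the singular support of $c\in\Coh(\Y)$ is the support of the compact object $\underline{\on{End}}_\K(c)\simeq c^\vee\star c$ of $\K$.

Consider the left $\T$-module $\CP=\T_{00}\oplus\T_{10}$ and its submodule
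\[
\CP_N=\CP\otimes_\K\K_N=\K_N\oplus\ICoh_N(\Y).
\]

\begin{lem}\label{lem:gen}
Each of the two summands generates $\CP_N$ as a $\T$-module.
\end{lem}

\begin{proof}
This is clear for $\K_N$. For the other summand, choose $c\in\Coh(\Y)$ with singular support equal to $\Sing(\Y)$. Such a $c$ exists, for the following reason. On an affine atlas, $\Coh$ has a single generator, and its singular support is full because that of a skyscraper is a whole fiber. This generator lies in the thick subcategory generated by the pullback of one object of $\Coh(\Y)$.

It suffices to show that $\K_N$ is generated by $P\otimes\K_N$, where $P=c^\vee\star c$. An object $M\in\K_N$ right orthogonal to $P\otimes\K_N$ satisfies $P^\vee\otimes M=0$. Suppose that $M\neq0$. Over some affine chart of $U$, it is a nonzero DG module over the graded noetherian ring $\Sym(E[-2])$. So it has a nonzero fiber at the graded residue field of some homogeneous prime, and this prime lies in $N$. The perfect module $P^\vee$ has a nonzero fiber there too. Hence $P^\vee\otimes M\ne0$, a contradiction.
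\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spec}]
Let $\M\subseteq\mathbf E(\CP)$ be the monoidal subcategory generated by the image of $\T$. It is generated by dualizable objects, and it preserves $\CP_N$. Its two diagonal corners are $\HH[\K]$ and $\HH[\ICoh(\Y)]$, and the latter is $\HH(\Y)$ by Lemma \ref{lem:invariant}. By Lemma \ref{lem:gen}, we may apply Lemma \ref{lem:morita} to either corner. This gives monoidal equivalences
\[
\End_{\HH(\Y)}(\ICoh_N(\Y))\xleftarrow{\ \simeq\ }\End_\M(\CP_N)\xrightarrow{\ \simeq\ }\End_{\HH[\K]}(\K_N).
\]
We conclude by \eqref{eq:smooth}.
\end{proof}

\ssec{Back to $\Bun_G$}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}(1), a functor between $\HH(\LS)$-modules is $\Sph_{G,\Ran}$-linear in exactly the same ways as it is $\HH(\LS)$-linear. By Theorem \ref{thm:A}(2),(3) and the Langlands equivalence,
\[
\End_{\Sph_{G,\Ran}}\big(\Dmod(\Bun_G)\big)\simeq\End_{\HH(\LS)}\big(\ICoh_\Nilp(\LS)\big).
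\]
Now apply Theorem \ref{thm:spec} with $N=\Nilp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
As in the previous proof, we may work with $\HH$-linear autoequivalences $F$ of $\C=\ICoh_\Nilp(\LS)$. The category $\C$ is compactly generated by its coherent objects \cite[Corollary 9.2.7]{AG}, and $\Phi$ embeds $\C^{\on{cpt}}$ fully faithfully in $Q$.

By Theorem \ref{thm:B}, $F$ commutes with the $\HH$-linear projector $\Upsilon\Phi$, so it restricts to an autoequivalence of $Q$. By adjunction, $\Phi F\simeq F|_Q\circ\Phi$. Thus the $\HH$-linear autoequivalences of $\C$ are the $\HH$-linear autoequivalences of $Q$ that preserve the full subcategory $\Phi(\C^{\on{cpt}})$.

This last condition is automatic, because a $Q$-linear autoequivalence of $Q$ is the tensor product with a shifted line bundle. Finally, $\End_\HH(Q)\simeq\Dmod(\LS)$ by \cite{Be2}.
\end{proof}

\end{document}
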